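\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\dd{\mathrm{d}}
\newcommand\pl{\partial}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BS{\mathbb{S}}
\newcommand\CO{\mathcal{O}}
\newcommand\CR{\mathcal{R}}
\newcommand\sfa{\mathsf{f}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dirac Spectral Flow via a Sum Rule]{Dirac Spectral Flow on Contact Three Manifolds\\ via a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
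Given a spin-c Dirac operator $D$ and a $1$-form $a$ on a closed Riemannian three manifold $Y$, let $D_r=D-\frac{ir}{2}\cl(a)$. We give a short proof that the spectral flow from $D_0$ to $D_r$ is $\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a+\CO(r)$ whenever $\dd a$ has no zeros. This contains Tsai's estimate for Thurston--Winkelnkemper contact forms, and recovers the linear remainder that follows from Savale's work for all contact forms. One trace identity replaces the gluing construction of the former proof and the microlocal normal form of the latter.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a contact form on a closed three manifold, and let $D$ be a spin-c Dirac operator. The spectral flow of the family $D_r=D-\frac{ir}{2}\cl(a)$ grows quadratically in $r$, a fact that enters Taubes's proof of the Weinstein conjecture \cite{T1}. The size of the remainder depends on how evenly the small eigenvalues of $D_r$ are distributed.

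This article controls that distribution by a sum rule, which expresses the fact that functions commute with bundle endomorphisms. The resulting proof uses no open book, no pseudodifferential calculus and no index theorem.

\subsection{Dirac spectral flow}\label{subsec_sf}
Throughout, $Y$ is a closed, oriented Riemannian three manifold, and $\BS\to Y$ is the rank two spinor bundle of a spin-c structure. The Clifford action is skew-Hermitian, with $\cl(e)^2=-|e|^2$ and $\cl(e_1)\cl(e_2)\cl(e_3)=1$ for an oriented orthonormal frame. Fix a spin-c connection $\nabla$ with Dirac operator $D$, and a smooth real $1$-form $a$. The connection $\nabla_s=\nabla-\frac{is}{2}a$ has Dirac operator
\[ D_s=D-\tfrac{is}{2}\cl(a)~. \]
By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, $D_s$ has an orthonormal eigenbasis $\psi_j(s)$ with eigenvalues $\lambda_j(s)$, all real analytic in $s$. The \emph{spectral flow} from $D_0$ to $D_r$ is the net number of eigenvalues that cross zero upwards:
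\begin{align}\label{eqn_sf}
\sfa_a(D,r)=\sum_j\big(H(\lambda_j(r))-H(\lambda_j(0))\big)~,
\end{align}
where $H$ is the indicator function of $[0,\infty)$. The slopes $\lambda_j'$ are uniformly bounded, so only finitely many terms are nonzero.

Taubes \cite{T1,T2} proved that $\sfa_a(D,r)$ equals $\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a$ up to $\CO(r^{3/2+\delta})$ for some $\delta<\frac12$, and asked for the subleading behavior. The Atiyah--Patodi--Singer formula \cite{APS} identifies this remainder, up to $\CO(r)$, with the reduced eta invariant of $D_r$. Savale \cite{S1} showed that the latter is $o(r^{3/2})$ for every $a$. Dai and Li \cite{DL} treat twisting bundles of higher rank.

\subsection{Contact three manifolds}
The form $a$ is a \emph{contact form} if $a\wedge\dd a>0$, and the metric is \emph{adapted} to it if $|a|=1$ and $\dd a=2*a$. For the contact forms that Thurston and Winkelnkemper \cite{TW} attach to open books, Tsai obtained the following estimate.

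\begin{thm*}[{\cite[Main Theorem]{Ts2}}]
Let $a$ be a Thurston--Winkelnkemper contact form, and let the metric be adapted and of a prescribed form near the bindings. Then there is a constant $c$ such that, for $r\geq c$,
\[ \Big|\sfa_a(D,r)-\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a\Big|\leq c\,r(\log r)^{\frac92}~. \]
\end{thm*}

His proof starts from the pointwise and heat kernel estimates of \cite{Ts1}. It then glues eigensections to compare $D_r$ with operators on a mapping torus and on two copies of $S^2\times S^1$.

Savale \cite[Theorem 1.2]{S2} later bounded the eta invariant by $\CO(r)$ for any contact form and any metric on a three manifold, as part of a theorem in all odd dimensions. This gives a linear remainder for the spectral flow. His proof combines a Birkhoff normal form, built with Koszul complexes, with almost analytic continuation and local index theory. It is the closest earlier result known to us.

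We prove the linear bound directly, using only one consequence of the contact condition.

\begin{thmm*}
Suppose that $\dd a$ vanishes nowhere. Then there is a constant $c$, determined by $a$, the metric and $D$, such that
\[ \Big|\sfa_a(D,r)-\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a\Big|\leq c\,r \]
for every $r\geq c$.
\end{thmm*}

Every contact form satisfies the hypothesis, and the metric is arbitrary. Tsai's theorem is therefore a special case. The order $r$ is optimal, because the spectral flow has jumps of that size on circle bundles \cite{S1}.

\subsection{The method and its sources}
Replace the step $H$ in \eqref{eqn_sf} by a smooth step of width $\mu$, as in \cite{T2,Ts1}. For $\mu=\sqrt r$ the smoothed count is local, and it gives the leading term. The problem is to bring the width down from $\sqrt r$ to $1$ at a cost of $\CO(r)$.

Let $n$ be the unit $1$-form in the direction of $*\dd a$. If a function $u$ satisfied $n\cdot\dd u=1$, then conjugation by $e^{itu}$ would shift the small eigenvalues by about $t$ without changing the spectrum. These eigenvalues would have to be evenly distributed. This is the argument of Vafa and Witten \cite{VW}, and Tsai passes to a mapping torus in order to have such a $u$ with values in the circle. Our observation is that the infinitesimal form of the argument can be multiplied by a function and summed. It then requires only an expression $n=\sum_\ell\phi_\ell\,\dd u_\ell$, which always exists.

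The identity so obtained is of Thomas--Reiche--Kuhn type; see \cite{HS} for such sum rules in spectral geometry. Commutators with a function that increases along the flow also underlie Ivrii's microhyperbolicity method \cite[Chapter 12]{DS}. The other two ingredients are variants of known arguments. Lemma \ref{lem_W} is an operator version of \cite[Proposition 2.2]{Ts1}. The local computation combines finite propagation speed, used as in \cite{CGT}, with the rescaling and parity argument of \cite{DLM}; compare \cite{S2,Ko}. We prove both in the form needed here.

\subsection{Contents of this paper}
\S\ref{sec_W} draws two estimates from the Weitzenb\"ock formula. \S\ref{sec_sum} contains the sum rule and the resulting trace estimate, which is the key step. \S\ref{sec_local} computes traces at widths $\mu\geq\sqrt r$. In \S\ref{sec_main} these are combined to prove the Main Theorem.

\begin{rmk}
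Constants may depend on $a$, the metric, $D$ and the test functions involved, but never on $r$, $s$, $\mu$ or an eigenvalue. An unnumbered constant $c$ may change from line to line.
\end{rmk}

\section{The Weitzenb\"ock Formula}\label{sec_W}
This section shows that the small eigenvalues of $D_r$ live mostly in one summand of $\BS$. We write $\langle\,,\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and a dot for the pointwise inner product of $1$-forms.

For a real $1$-form $\xi$, let $\sigma(\xi)=-i\cl(\xi)$. It is Hermitian, and for any function $u$,
\begin{align}\label{eqn_cl}
\sigma(\xi)\sigma(\xi')+\sigma(\xi')\sigma(\xi)=2\,\xi\cdot\xi'~,\qquad [D_r,u]=i\sigma(\dd u)~.
\end{align}
Write $\frac12*\dd a=Bn$, where $B>0$ is a function and $|n|=1$. Multiplying $a$ by a positive constant only rescales $r$, so we assume that $B\geq1$. Set
\[ \Gamma=\sigma(n)~,\qquad P=\tfrac12(1-\Gamma)~. \]
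Then $\Gamma^2=1$, and $P$ is the orthogonal projection onto the $(-1)$-eigenbundle of $\Gamma$.

Since $\cl(e_1)\cl(e_2)=-\cl(e_3)$, the Weitzenb\"ock formula \cite[Appendix D]{LM} takes the form
\begin{align}\label{eqn_W}
D_r^2=\nabla_r^*\nabla_r-rB\Gamma+\CR~,
\end{align}
with $\CR$ an endomorphism independent of $r$. In particular, for $r\geq1$,
\begin{align}\label{eqn_grad}
\|\nabla_r\psi\|^2\leq\|D_r\psi\|^2+cr\|\psi\|^2~.
\end{align}
Let $M$ be a fixed smooth endomorphism that commutes with $\Gamma$. The connection induced by $\nabla_r$ on endomorphisms does not depend on $r$, and \eqref{eqn_W} gives
\[ [D_r^2,M]=-2\sum_i(\nabla_{e_i}M)\nabla_{r,e_i}+(\nabla^*\nabla M)+[\CR,M]~. \]
Hence, with $c$ depending on $M$,
\begin{align}\label{eqn_comm}
\|[D_r^2,M]\psi\|\leq c\big(\|\nabla_r\psi\|+\|\psi\|\big)~.
\end{align}

\begin{lem}\label{lem_W}
There is a constant $c_1$ with the following property. Let $r\geq c_1$, let $\lambda$ be a real number with $\lambda^2\leq r/2$, and put $\Lambda=(1+(D_r-\lambda)^2)^{1/2}$. Then
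\[ \|P\Lambda^{-1}\|=\|\Lambda^{-1}P\|\leq c_1r^{-1/2}~. \]
\end{lem}

\begin{proof}
Given a smooth section $\psi$, let $\beta=P\psi$ and $Q=(\|\nabla_r\beta\|^2+r\|\beta\|^2)^{1/2}$. Since $\Gamma\beta=-\beta$ and $B\geq1$, formula \eqref{eqn_W} shows that for large $r$,
\begin{align*}
\tfrac14Q^2&\leq\langle(D_r^2-\lambda^2)\beta,P\psi\rangle\\
&=\langle(D_r+\lambda)\beta,(D_r-\lambda)\psi\rangle-\langle[D_r^2,P]\beta,\psi\rangle\ \leq\ cQ\|\Lambda\psi\|~.
\end{align*}
The last step uses \eqref{eqn_comm} and $\|D_r\beta\|\leq\sqrt3\|\nabla_r\beta\|$. Thus $r^{1/2}\|P\psi\|\leq Q\leq c\|\Lambda\psi\|$. This bounds $P\Lambda^{-1}$, and $\Lambda^{-1}P$ is its adjoint.
\end{proof}

\section{Eigenvalue Distribution of $D_r$}\label{sec_sum}
This section proves that $\Tr F'(D_r/\mu)$ is small for any Schwartz function $F$, as it would be if the spectrum were uniformly distributed. Fix $r\geq c_1$ and $\mu\geq1$. Let $\psi_j$ be an orthonormal eigenbasis of $D_r$ with eigenvalues $\lambda_j$, and set
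\[ x_j=\lambda_j/\mu~,\qquad A_{kj}=\langle A\psi_j,\psi_k\rangle \]
for any operator $A$. The eigenvalue counting function of $D_r$ grows polynomially, so the sums below converge absolutely.

\subsection{The sum rule}
With a partition of unity, choose once and for all finitely many smooth real functions $\phi_\ell$ and $u_\ell$ such that $n=\sum_\ell\phi_\ell\,\dd u_\ell$. Define Hermitian endomorphisms
\[ M^\ell=\phi_\ell\Gamma~,\qquad N^\ell=\sigma(\dd u_\ell)~. \]
Given a Schwartz function $F$, let $T$ be the error in the trapezoid rule for $F'$:
\[ T(x,y)=\frac{F'(x)+F'(y)}2-\frac{F(y)-F(x)}{y-x}~,\qquad T(x,x)=0~. \]

\begin{lem}\label{lem_sum}
For any Schwartz function $F$,
\[ \Tr F'(D_r/\mu)=\sum_\ell\sum_{j,k}M^\ell_{jk}\,N^\ell_{kj}\,T(x_j,x_k)~. \]
\end{lem}

\begin{proof}
Fix $\ell$ and drop it from the notation. Since $M$ commutes with $u$,
\[ \sum_{j,k}M_{jk}\,u_{kj}\big(F(x_k)-F(x_j)\big)=\Tr\big((uM-Mu)F(D_r/\mu)\big)=0~. \]
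By \eqref{eqn_cl}, $\mu(x_k-x_j)u_{kj}=iN_{kj}$. Hence the difference quotient in $T$ contributes nothing, and
\[ \sum_{j,k}M_{jk}N_{kj}T(x_j,x_k)=\tfrac12\Tr\big((MN+NM)F'(D_r/\mu)\big)~. \]
By \eqref{eqn_cl} again, $\frac12(MN+NM)$ is the function $n\cdot\phi\,\dd u$. These functions sum over $\ell$ to $n\cdot n=1$.
\end{proof}

The function $T$ vanishes to second order where $y=x$. When $F$ is even, it also vanishes where $y=-x$.

\begin{lem}\label{lem_T}
For $|x|\leq|y|$,
\begin{align}
|T(x,y)|&\leq c\,(1+|x|)^{-5}\min\{1,(x-y)^2\}~,\label{eqn_T1}\\
|T(x,y)|&\leq c\,(1+|x|)^{-5}\,(|y|-|x|)\qquad\text{if $F$ is even.}\label{eqn_T2}
\end{align}
\end{lem}

\begin{proof}
If $|x-y|\geq1$, bound each term of $T$ separately. Otherwise use $|T|\leq\frac1{12}(x-y)^2\max|F'''|$, with the maximum taken between $x$ and $y$. This proves \eqref{eqn_T1}, which implies \eqref{eqn_T2} when $xy\geq0$.

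Suppose that $xy<0$ and $F$ is even. Then $|y-x|\geq|y|$ and
\[ |F'(x)+F'(y)|=\big|F'(|y|)-F'(|x|)\big|~,\qquad F(y)-F(x)=F(|y|)-F(|x|)~. \]
The mean value theorem gives $|T|\leq(|y|-|x|)\sup_{t\geq|x|}\big(|F''(t)|+|F'(t)|/t\big)$. Since $F'(0)=0$, this yields \eqref{eqn_T2}.
\end{proof}

\subsection{The trace estimate}
We measure the number of eigenvalues of size $\CO(\mu)$ by
\[ W(\mu)=\sum_jw(\lambda_j/\mu)~,\qquad w(x)=(1+|x|)^{-4}~. \]

\begin{prop}\label{prop_key}
For any Schwartz function $F$ there is a constant $c_2$ such that, for $r\geq c_1$ and $\mu\geq1$,
\begin{enumerate}
\item[(i)] $|\Tr F'(D_r/\mu)|\leq c_2\,(\mu^{-2}+\mu r^{-1/2})\,W(\mu)$;
\item[(ii)] $|\Tr F'(D_r/\mu)|\leq c_2\,(\mu^{-2}+r^{-1/2})\,W(\mu)$ if $F$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Again fix $\ell$ and drop it. The absolute value of the summand in Lemma \ref{lem_sum} is symmetric in $j$ and $k$. It therefore suffices to bound
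\[ S_j=\sum_{k:\,|\lambda_k|\geq|\lambda_j|}|M_{kj}|\,|N_{kj}|\,|T(x_j,x_k)| \]
by $c(\mu^{-2}+\mu r^{-1/2})w(x_j)$ in general, and by $c(\mu^{-2}+r^{-1/2})w(x_j)$ for even $F$.

\smallskip
(\emph{Small eigenvalues: $\lambda_j^2\leq r/2$})\;
Let $\Lambda$ be the operator of Lemma \ref{lem_W} for $\lambda=\lambda_j$. It acts on $\psi_k$ as $\Lambda_k=(1+(\lambda_k-\lambda_j)^2)^{1/2}$. As $\Lambda\psi_j=\psi_j$, the lemma gives $\|P\psi_j\|\leq cr^{-1/2}$. Put $q=n\cdot\dd u$, and write
\[ M\psi_j=\phi\psi_j-2\phi P\psi_j~,\qquad N\psi_j=q\psi_j+\zeta~. \]
By \eqref{eqn_cl}, $(1-P)(N-q)(1-P)=0$. Thus $\zeta=P\zeta+(1-P)NP\psi_j$, and Lemma \ref{lem_W} gives $\|\Lambda^{-1}\zeta\|\leq cr^{-1/2}$. Moreover, $(D_r-\lambda_j)(\phi\psi_j)=i\sigma(\dd\phi)\psi_j$, so $\|\Lambda(\phi\psi_j)\|\leq c$. In the same way $\|\Lambda(q\psi_j)\|\leq c$.

According to \eqref{eqn_T1}, $|T(x_j,x_k)|\leq c\,w(x_j)\min\{1,\mu^{-2}\Lambda_k^2\}$. Use the second entry of this minimum for the product of $\phi\psi_j$ with $q\psi_j$, and the first entry for the other products. The Cauchy--Schwarz inequality in $k$ gives
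\begin{align*}
S_j&\leq c\,w(x_j)\Big(\mu^{-2}\|\Lambda(\phi\psi_j)\|\,\|\Lambda(q\psi_j)\|\\
&\qquad\qquad\qquad+\|\Lambda(\phi\psi_j)\|\,\|\Lambda^{-1}\zeta\|+\|P\psi_j\|\,\|N\psi_j\|\Big)\\
&\leq c\,(\mu^{-2}+r^{-1/2})\,w(x_j)~.
\end{align*}

\smallskip
(\emph{Large eigenvalues: $\lambda_j^2>r/2$})\;
In this case $(1+|x_j|)^{-5}\leq c\mu r^{-1/2}w(x_j)$. So \eqref{eqn_T1} and the Cauchy--Schwarz inequality give $S_j\leq c\mu r^{-1/2}w(x_j)$, which completes the proof of (i).

For even $F$, use \eqref{eqn_T2} together with
\[ |x_k|-|x_j|\leq\frac{\lambda_k^2-\lambda_j^2}{\mu|\lambda_j|}~,\qquad(\lambda_k^2-\lambda_j^2)M_{kj}=[D_r^2,M]_{kj}~. \]
Since $M$ commutes with $\Gamma$, \eqref{eqn_comm} and \eqref{eqn_grad} give $\|[D_r^2,M]\psi_j\|\leq c|\lambda_j|$. Therefore
\[ S_j\leq c\,(1+|x_j|)^{-5}\,\frac{\|[D_r^2,M]\psi_j\|\,\|N\psi_j\|}{\mu|\lambda_j|}\leq c\,r^{-1/2}w(x_j)~. \]
This proves (ii).
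\end{proof}

\section{The Local Model}\label{sec_local}
This section computes traces of functions of $D_s/\mu$ for $\mu\geq\sqrt s$, by comparison with a constant magnetic field on $\BR^3$.

Fix an even Schwartz function $g\geq0$ such that $\int_\BR g=1$, $g>0$ on $[-1,1]$, and the Fourier transform $\hat g$ is supported in $[-1,1]$. A multiple of $\hat\rho^{\,2}$ will do, where $\rho\geq0$ is an even bump function supported in $[-\frac12,\frac12]$. Let $g_1(x)=xg(x)$.

\begin{prop}\label{prop_local}
There is a constant $c_3$ such that, for $\mu\geq c_3$ and $0\leq s\leq\mu^2$,
\begin{enumerate}
\item[(i)] $\Tr g(D_s/\mu)\leq c_3\mu^3$;
\item[(ii)] $|\Tr g_1(D_s/\mu)|\leq c_3\mu^2$;
\item[(iii)] $\big|\Tr\big(\sigma(a)g(D_s/\mu)\big)-\frac{s\mu}{8\pi^2}\int_Ya\wedge\dd a\big|\leq c_3\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h=1/\mu$ and $b=sh^2\in[0,1]$, and let $f$ be $g$ or $g_1$. We compute the kernel of $f(hD_s)$ at a diagonal point $(y,y)$. All bounds are uniform in $b$, and by compactness also in $y$.

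\smallskip
(\emph{Step 1: rescaling})\;
Take oriented normal coordinates $x$ at $y$ with $n=\dd x^3$ at $y$. Trivialize $\BS$ by radial parallel transport for $\nabla$. Write the volume form as $J\,\dd x$, and let $p(x)=\sum_ia_i(0)x^i$. Under $\psi\mapsto J^{1/2}e^{-isp/2}\psi$, the operator $D_s$ becomes
\[ \sum_{i=1}^3A^i(x)\frac{\pl}{\pl x^i}+A^0(x)+sV(x)~,\qquad V=\tfrac12\sigma(a-\dd p)~. \]
This is symmetric with respect to $\dd x$. The matrices $A^i$, $A^0$ and $V$ are smooth and independent of $s$, and $V(0)=0$. Substituting $x=hX$ turns $hD_s$ into
\[ L'_{h,b}=\sum_{i=1}^3A^i(hX)\frac{\pl}{\pl X^i}+hA^0(hX)+b\,\frac{V(hX)}h~. \]
For a small $h_0>0$, the coefficients are smooth in $(h,X)$ on $\{|h|\leq h_0,\ |X|\leq4\}$, including at zero and negative values of $h$.

Let $\chi$ be an even cut-off function, supported in $|X|<4$ and equal to $1$ on $|X|\leq3$. On the fixed torus $\BR^3/10\BZ^3$, define
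\[ L_{h,b}=L'_{0,0}+\chi\,(L'_{h,b}-L'_{0,0})\,\chi~. \]
For $h_0$ small, this is a smooth family of self-adjoint elliptic operators, whose principal symbols have norm at most $2$ on unit covectors. If $(R\psi)(X)=\psi(-X)$, the formula for $L'_{h,b}$ shows that
\begin{align}\label{eqn_parity}
L_{-h,b}=-R\,L_{h,b}\,R~.
\end{align}
Let $K_f(h,b)$ be the value at $(0,0)$ of the kernel of $f(L_{h,b})$. By \eqref{eqn_parity}, $K_g$ is even in $h$ and $K_{g_1}$ is odd in $h$.

\smallskip
(\emph{Step 2: locality})\;
For $L=L_{h,b}$ we have
\begin{align}\label{eqn_wave}
f(L)=\frac1{2\pi}\int_{-1}^1\hat f(\tau)\,e^{i\tau L}\,\dd\tau~.
\end{align}
By finite propagation speed \cite{Ch}, $e^{i\tau L}$ enlarges supports by a distance of at most $2|\tau|$. For $|\tau|\leq1$, a solution starting in $|X|<1$ thus stays in $|X|<3$, where $L=L'_{h,b}$. When $h>0$, it is therefore also the solution of the corresponding equation on $Y$. Accounting for the change of variables,
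\begin{align}\label{eqn_kernel}
f(hD_s)(y,y)=h^{-3}K_f(h,b)~.
\end{align}
For the same reason, $K_f(0,b)$ is the value at $(0,0)$ of the kernel of $f(L'_{0,b})$ on $\BR^3$.

\smallskip
(\emph{Step 3: Taylor expansion in $h$})\;
By ellipticity, $(L+i)^m$ is an isomorphism from the Sobolev space $H^m$ of the torus onto $L^2$, for each $m\in\BZ$. So $e^{i\tau L}$ is uniformly bounded on $H^m$. Repeated use of Duhamel's formula
\[ e^{i\tau L_{h,b}}-e^{i\tau L_{h',b}}=i\int_0^\tau e^{itL_{h,b}}\,(L_{h,b}-L_{h',b})\,e^{i(\tau-t)L_{h',b}}\,\dd t \]
shows that $e^{i\tau L}:H^5\to H^2$ is $C^2$ in $h$, uniformly for $|\tau|\leq1$.

Write $f(L)=\tilde f(L)(L+i)^{-7}$ with $\tilde f(x)=(x+i)^7f(x)$. Formula \eqref{eqn_wave} holds for $\tilde f$ too, and $(L+i)^{-7}:H^{-2}\to H^5$ is smooth in $h$. Hence $f(L):H^{-2}\to H^2$ is $C^2$ in $h$, with uniform bounds. The delta function lies in $H^{-2}$, so the same is true of $K_f$. Parity now gives
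\begin{align}\label{eqn_taylor}
|K_g(h,b)|\leq c~,\quad|K_{g_1}(h,b)|\leq ch~,\quad|K_g(h,b)-K_g(0,b)|\leq ch^2~.
\end{align}
Integrating \eqref{eqn_kernel} over $Y$ proves (i) and (ii).

\smallskip
(\emph{Step 4: the constant field})\;
The operator $L'_{0,b}$ is the Euclidean Dirac operator twisted by a connection of constant curvature $-i\omega\,\dd X^1\wedge\dd X^2$, where $\omega=bB(y)$. After a gauge transformation, its square is
\[ -\pl_3^2+\Delta_\omega-\omega\Gamma(y)~, \]
where $\Delta_\omega$ is the Landau Hamiltonian in the $(X^1,X^2)$-plane. For $\omega>0$, the spectrum of $\Delta_\omega$ consists of the levels $(2m+1)\omega$ with $m\geq0$, and the kernel of each eigenprojection equals $\omega/2\pi$ on the diagonal \cite[\S112]{LL}. Since $g$ is even, $K_g(0,b)$ acts on the $(\pm1)$-eigenspace of $\Gamma(y)$ as the scalar
\[ K_\pm=\frac\omega{4\pi^2}\sum_{m\geq0}\int_\BR g\Big(\sqrt{t^2+(2m+1\mp1)\omega}\,\Big)\,\dd t~. \]
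All terms of $K_+-K_-$ cancel except one, and $K_+-K_-=\omega/4\pi^2$. This also holds for $\omega=0$, when $K_g(0,b)$ is a scalar. By \eqref{eqn_cl},
\[ \tr\big(\sigma(a)K_g(0,b)\big)=(a\cdot n)(K_+-K_-)=\frac b{8\pi^2}\,a\cdot*\dd a~. \]
The integral of $a\cdot*\dd a$ over $Y$ is $\int_Ya\wedge\dd a$, and $h^{-3}b=s\mu$. So (iii) follows from \eqref{eqn_kernel} and \eqref{eqn_taylor}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_main}
Assume from now on that $r\geq\max\{1,c_1,c_3^2\}$. We use Proposition \ref{prop_key} twice to pass from width $\sqrt r$ to width $1$, first for the number of eigenvalues and then for their asymmetry.

\subsection{The number of small eigenvalues}
For contact forms, bounds of the following kind appear in \cite[Corollary 3.3]{Ts1} and \cite{S2}.

\begin{lem}\label{lem_count}
There is a constant $c_4$ such that $W(\mu)\leq c_4r\mu$ for $1\leq\mu\leq\sqrt r$.
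\end{lem}

\begin{proof}
Define
\[ \theta(\nu)=\frac{\Tr g(D_r/\nu)}{r\nu}~,\qquad\Theta(\mu)=1+\max_{\mu\leq\nu\leq\sqrt r}\theta(\nu)~. \]
Since $g>0$ on $[-1,1]$, we have $w(x)\leq c\int_1^\infty g(x/t)\,t^{-5}\,\dd t$. When $t\mu\geq\sqrt r$, Proposition \ref{prop_local}(i) gives $\theta(t\mu)\leq c(t\mu)^2/r\leq ct^2$. Hence
\begin{align}\label{eqn_WTheta}
W(\mu)\leq c\,r\mu\int_1^\infty\theta(t\mu)\,t^{-4}\,\dd t\leq c\,r\mu\,\Theta(\mu)~.
\end{align}
Differentiation gives $\theta'(\mu)=-r^{-1}\mu^{-2}\Tr g_1'(D_r/\mu)$. By Proposition \ref{prop_key}(i) and \eqref{eqn_WTheta},
\[ |\theta'(\mu)|\leq c\,(\mu^{-3}+r^{-1/2})\,\Theta(\mu)~. \]
Integrate downwards from $\sqrt r$, where $\theta\leq c$, to obtain
\[ \Theta(\mu)\leq c+c\int_\mu^{\sqrt r}(\nu^{-3}+r^{-1/2})\,\Theta(\nu)\,\dd\nu~. \]
The integral of $\nu^{-3}+r^{-1/2}$ over $[1,\sqrt r]$ is at most $\frac32$. Gronwall's inequality thus gives $\Theta\leq c$, and \eqref{eqn_WTheta} finishes the proof.
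\end{proof}

In particular $\dim\ker D_r\leq W(1)\leq c_4r$. The convention for zero eigenvalues in \eqref{eqn_sf} is therefore immaterial to the Main Theorem.

\subsection{The spectral asymmetry}
The difference between the sharp and the smooth step is recorded by
\[ G(x)=H(x)-\int_{-\infty}^xg(t)\,\dd t~,\qquad E_s(\mu)=\Tr G(D_s/\mu)~. \]
The function $G$ decays rapidly, and $G'=-g$ away from zero. As $\mu$ varies, no $\lambda_j/\mu$ changes sign. Hence
\begin{align}\label{eqn_dE}
E_s'(\mu)=\mu^{-1}\Tr g_1(D_s/\mu)~.
\end{align}

\begin{lem}\label{lem_asym}
There is a constant $c_5$ such that $|E_0(\sqrt r)|+|E_r(\sqrt r)|\leq c_5r$.
\end{lem}

\begin{proof}
By Proposition \ref{prop_local}(ii), $|E_0'(\mu)|\leq c_3\mu$ for $\mu\geq c_3$. Integrating from $c_3$ to $\sqrt r$ gives $|E_0(\sqrt r)|\leq cr$.

Since $g_1$ is odd, it is the derivative of an even Schwartz function. So \eqref{eqn_dE}, Proposition \ref{prop_key}(ii) and Lemma \ref{lem_count} give $|E_r'(\mu)|\leq c\,r(\mu^{-2}+r^{-1/2})$ on $[1,\sqrt r]$. Also $|E_r(1)|\leq cW(1)\leq cr$. Therefore
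\[ |E_r(\sqrt r)|\leq cr+cr\int_1^{\sqrt r}(\mu^{-2}+r^{-1/2})\,\dd\mu\leq cr~.\qedhere \]
\end{proof}

\subsection{The spectral flow}
Take $\mu=\sqrt r$. The analytic eigenvalues of \S\ref{subsec_sf} have slopes $\lambda_j'(s)=\frac12\langle\sigma(a)\psi_j(s),\psi_j(s)\rangle$. By the definition of $G$,
\begin{align*}
H(\lambda_j(r))-H(\lambda_j(0))&=G(\lambda_j(r)/\mu)-G(\lambda_j(0)/\mu)\\
&\qquad+\frac1\mu\int_0^rg(\lambda_j(s)/\mu)\,\lambda_j'(s)\,\dd s~.
\end{align*}
Sum over $j$. The sum and the integral may be exchanged by Proposition \ref{prop_local}(i), and we find that
\[ \sfa_a(D,r)=E_r(\mu)-E_0(\mu)+\frac1{2\mu}\int_0^r\Tr\big(\sigma(a)g(D_s/\mu)\big)\,\dd s~. \]
The first two terms are $\CO(r)$ by Lemma \ref{lem_asym}. By Proposition \ref{prop_local}(iii), the last term differs by at most $c_3r/2$ from
\[ \frac1{16\pi^2}\int_0^rs\,\dd s\int_Ya\wedge\dd a=\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a~. \]
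This proves the Main Theorem.\qed

\end{document}
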